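\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorT}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Cohomology of $L^p$-representations of $F_4^{(-20)}$]{Cohomology in degrees two and three of the $L^p$-representations of $F_4^{(-20)}$ and of its lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E41; secondary: 22E40, 43A85, 20F65}

\begin{document}

\begin{abstract}
We study the cohomology of the rank-one group $F_4^{(-20)}$ and of its lattices with coefficients in an arbitrary linear isometric action on an $L^p$-space. For the group and its cocompact lattices, it vanishes in degree two when $1\le p<(24+4\sqrt{21})/5$ and in degree three when $1\le p<4$. For the other lattices, it vanishes in both degrees when $1\le p<11/3$. The case $p=1$ proves, for all these lattices, a conjecture of Bader, Bader, Bader and Sauer on higher property (T). It also shows that they have property $\mathrm{FA}_3$, as predicted by a conjecture of Fr\k{a}czyk and Lowe.
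\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Kazhdan's property (T) says that the first cohomology of a group vanishes in every unitary representation. It has been extended in two directions. One can replace Hilbert spaces by $L^p$-spaces: the vanishing then persists for $1<p\le 2$ by \cite{BFGM}, and for $p=1$ by \cite{BGM}. One can also raise the degree. Following Bader and Sauer \cite{BS1}, a group has property $(\mathrm T_n)$ if its cohomology vanishes up to degree $n$ in every unitary representation without nonzero invariant vectors.

How the two extensions interact is much less understood. Fr\k{a}czyk and Lowe \cite{FL} conjectured that $(\mathrm T_n)$ implies Farb's property $\mathrm{FA}_n$, the fixed point property for simplicial actions on CAT(0) complexes of dimension at most $n$. Bader, Bader, Bader and Sauer \cite[Conjecture 1.18]{BBBS} proposed a stronger statement: if $\Gamma$ has $(\mathrm T_n)$ and acts by linear isometries on an $L^1$-space $V$ without nonzero invariant vectors, then $H^k(\Gamma,V)=0$ for $k\le n$ and $H^{n+1}(\Gamma,V)$ is Hausdorff. They proved this for lattices in simple Lie groups when $n$ is smaller than the real rank, with $L^p$-coefficients for all $1\le p<\infty$ \cite[Theorem 1.14]{BBBS}.

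In this paper $G$ is the group $F_4^{(-20)}$ of isometries of the octonionic hyperbolic plane $X$. It has rank one, so the theorem just quoted gives no vanishing in positive degree. Nevertheless, $G$ and its lattices have $(\mathrm T_3)$. This is due to Bader and Sauer, and to L\'opez Neumann and Paucar for the non-cocompact lattices; see \cite[Theorem 5]{BS2}. These lattices are therefore a test case for both conjectures, and \cite{BBBS} points to them when stating the second one. To our knowledge, the closest earlier result is that the cocompact ones have $\mathrm{FA}_2$ \cite{FL}; see also \cite{FL2}. Its proof uses the flows of Connell, McReynolds and Wang \cite{CMW}. It compares the growth rate $22-2k$ attached to codimension $k$ with Corlette's bound $16$ for critical exponents \cite{Cor}, and the strict inequality it needs fails at $k=3$.

Our goal is to prove both conjectures for the lattices of $G$ with $n=3$, and to obtain the vanishing in an explicit range of exponents on both sides of $2$. By an \emph{$L^p$-representation} we mean a strongly continuous action by linear isometries on an $L^p$-space. Invariant vectors are allowed.

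The notation and the known results we rely on are collected in section \ref{notations}. In section \ref{operators} we use the Plancherel formula for differential forms to construct operators which act trivially on cohomology and have small kernels. Section \ref{small p} treats the exponents below $2$ and proves our first theorem.

\begin{ThmIntro}\label{Thm1}
Let $\Gamma$ be $G$ or any lattice of $G$, let $1\le p\le 2$, and let $V$ be an $L^p$-representation of $\Gamma$. Then
\[
H^2(\Gamma,V)=H^3(\Gamma,V)=0 .
\]
If $\Gamma$ is a lattice, then $H^4(\Gamma,V)$ is Hausdorff.
\end{ThmIntro}

The proof is nonlinear. We push each simplex of dimension at most $3$ out to distance $R$, where it splits into $O(e^{5R})$ pieces of bounded size. The way it is pushed depends on the cocycle and on the point of the measure space. This lets us estimate the power $p/2$ of the cocycle, which lies in $L^2$, where spherical averages decay like $e^{-6R}$. The comparison between a growth rate and this decay is the principle of \cite{FL}. Horizontal cones come from Carnot geometry \cite{Gr1}. Random cones and the separate treatment of small supports are ideas from the theory of high-dimensional expanders \cite{Gr2,KKL}.

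The exponents above $2$ are studied in section \ref{large p}. There we dominate the operators of section \ref{operators} by the scalar heat kernel. In $L^2$, a comparison of this kind between forms and functions is due to Carron and Pedon \cite{CP}. Set
\[
p_2=\frac{24+4\sqrt{21}}5=8.46\ldots,\qquad p_3=4 .
\]

\begin{ThmIntro}\label{Thm2}
Let $k\in\{2,3\}$ and $2<p<p_k$. Then $H^k(\Gamma,V)=0$ for every $L^p$-representation $V$ of $\Gamma$ in each of the following cases:
\begin{enumerate}
\item $\Gamma=G$;
\item $\Gamma$ is a cocompact lattice of $G$;
\item $\Gamma$ is a non-cocompact lattice of $G$ and $p<11/k$.
\end{enumerate}
In the last two cases, $H^{k+1}(\Gamma,V)$ is Hausdorff.
\end{ThmIntro}

Some upper bound on $p$ is necessary, since the vanishing fails at $p=11$ in degree two and at $p=11/2$ in degree three (see the remark ending section \ref{large p}). We do not determine the exact thresholds.

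The case $p=1$ has the following consequence.

\begin{CorT}
Every lattice $\Gamma$ of $G$ satisfies the conclusion of \cite[Conjecture 1.18]{BBBS} with $n=3$. Every simplicial action of $\Gamma$ on a contractible complex of dimension at most $3$ has a finite orbit. In particular, $\Gamma$ has property $\mathrm{FA}_3$.
\end{CorT}

Indeed, the first assertion is Theorem \ref{Thm1} together with \cite{BGM} in degree one. By \cite[Theorem 1.8]{BBBS}, if the cohomology of a group vanishes up to degree $d$ in all $L^1$-representations without nonzero invariant vectors, then its simplicial actions on contractible $d$-dimensional complexes have finite orbits. In a CAT(0) complex, the circumcenter of such an orbit is a fixed point.

\section{General notations}\label{notations}

The letter $C$ stands for a positive constant which may change from line to line. It never depends on the representation, nor on the large parameter $R$ unless we write $C_R$.

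\underline{Context}: Let $G=KAN$ be an Iwasawa decomposition, $\g=\mathfrak k\oplus\p$ the Cartan decomposition, and $M$ the centralizer of $A$ in $K$. Thus $K=\Spin(9)$, $M=\Spin(7)$, and $X=G/K$ has dimension $16$. We write $o=eK$ and normalize the sectional curvature to range over $[-4,-1]$. The positive restricted roots are $\beta$ and $2\beta$, with multiplicities $8$ and $7$, and $|\beta|=1$. Their half sum is $11\beta$. Spheres and balls of radius $R\ge1$ have volume comparable to $e^{22R}$. The scalar heat kernel $h_t$ is viewed as a $K$-bi-invariant probability density on $G$.

\underline{The boundary}: For $x\in X$ and $\eta\in\partial X$, let $r_t(x,\eta)$ be the point at distance $t$ from $x$ on the ray towards $\eta$. This map is smooth, and it is $1$-Lipschitz in $x$. Give $\partial X$ the round metric seen from $x$. The differential of $r_t(x,\cdot)$ multiplies lengths by $\sinh t$ on a distribution of rank $8$, and by $\frac12\sinh 2t$ on its orthogonal complement. The distribution of rank $8$ is called \emph{horizontal}. It does not depend on $x$ and is $G$-invariant.

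\underline{$L^p$-representations}: Scalars are complex. Let $(\pi,V)$ be an $L^p$-representation of $G$ or of a lattice, with $p\ne2$. A cochain takes its values in a separable invariant $L^p$-subspace \cite[Lemma 2.6]{BBBS}. To prove a vanishing statement, we may therefore suppose that $V=L^p(\Omega,\mu)$ with $(\Omega,\mu)$ standard and $\sigma$-finite. By the Banach--Lamperti theorem \cite[Theorem 2.10]{BBBS}, each $\pi(g)$ comes from a nonsingular transformation of $\Omega$ and a scalar factor:
\begin{equation}\label{lamperti}
(\pi(g)f)(g\omega)=J(g,\omega)f(\omega).
\end{equation}
For $1\le r<\infty$, let $\pi_r^+$ be the positive isometric representation on $L^r(\Omega)$ defined by the same transformations. It is continuous, and
\begin{equation}\label{mazur}
|\pi(g)f|=\pi_p^+(g)|f|,\qquad |\pi(g)f|^{p/2}=\pi_2^+(g)\big(|f|^{p/2}\big).
\end{equation}
In a unitary representation, $P$ denotes the orthogonal projection onto the invariant vectors. For $\pi_2^+$ it is a positive operator, because $Pf$ lies in the closed convex hull of the orbit of $f$.

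\underline{Cohomology}: For $\Gamma=G$ or a torsion-free lattice, the (continuous) cohomology $H^*(\Gamma,V)$ is computed by the smooth $\Gamma$-equivariant $V$-valued differential forms on $X$. For $G$, this complex is
\[
C^k(V)=(\Lambda^k\p^*\otimes V^\infty)^K;
\]
see \cite[Chapter IX]{BW}. If $a\in(\Lambda^k\p^*\otimes L^p(\Omega))^K$, we write $|a|\in L^p(\Omega)$ for its pointwise Euclidean norm. It is fixed by $\pi_p^+(K)$. We use the theorem of Bader and Sauer in the following form \cite[Theorem B]{BS1}, \cite[Theorem 5]{BS2}: if $\Gamma$ is $G$ or a cocompact lattice, then
\begin{equation}\label{T3}
H^k(\Gamma,\Hi)=0\quad\text{for $1\le k\le3$ and every unitary representation $\Hi$.}
\end{equation}

\underline{The spectral gap}: Let $\varphi_\nu$ be the spherical function on which the positive Laplacian has eigenvalue $\nu^2+121$. By Kostant's theorem \cite{Kos}, the nonconstant positive definite spherical functions are those with $\nu\in\R\cup i[-5,5]$. Their eigenvalue is at least $96$, and $|\varphi_\nu|\le\varphi_{5i}\le Ce^{-6d(o,\cdot)}$. Let $(X_i)$ be an orthonormal basis of $\p$, and let $A_R$ be the average over $\{g: d(o,go)\le R\}$. It follows that a $K$-fixed vector $v$ in a unitary representation of $G$ satisfies
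\begin{align}
\|A_Rv-Pv\|&\le Ce^{-6R}\|v\|,\label{decay}\\
\sum_i\|X_iv\|^2&\ge96\,\big(\|v\|^2-\|Pv\|^2\big)\quad\text{if $v$ is of class $C^1$}.\label{gap}
\end{align}

\section{Invariant operators on differential forms}\label{operators}

Let $\Delta=dd^*+d^*d$ be the Hodge Laplacian of $X$. A $G$-invariant operator of finite propagation on smooth forms also acts on $V$-valued smooth forms, and it preserves equivariance.

We obtain such operators from the wave equation, as in \cite{CGT}. If $f$ is an even entire function of exponential type $R$ which is bounded on $\R$, then $f(\sqrt\Delta)$ has propagation at most $R$ and commutes with $d$ and $d^*$. Its kernel is smooth if $f$ is rapidly decreasing on $\R$. Suppose that $f(0)=1$. Applying the same facts to $(1-f(\xi))/\xi^2$, we get
\begin{equation}\label{homotopy}
\Id-f(\sqrt\Delta)=S\Delta=d(Sd^*)+(Sd^*)d ,
\end{equation}
where $S$ is invariant and of finite propagation. So $f(\sqrt\Delta)$ induces the identity in cohomology. From now on, $\chi$ is the Fourier transform of a fixed even smooth probability density on $[-1,1]$.

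Let $T$ be an invariant operator on $k$-forms, with smooth kernel and finite propagation. The operator norm of its kernel is a $K$-bi-invariant function $|T|\in C_c(G)$. The operator $T$ maps $(\Lambda^k\p^*\otimes V)^K$ continuously into $C^k(V)$, and \eqref{mazur} gives
\begin{equation}\label{domination}
|Ta|\le\pi_p^+(|T|)\,|a| .
\end{equation}

To estimate $|T|$ we use Camporesi's inversion formula for homogeneous vector bundles \cite{Cam}, in the rank-one form recalled in \cite[\S2]{Rob}. Let $k\le3$. By Kuga's formula, $\Delta$ is the opposite of the Casimir operator. The latter is nonnegative on the discrete series, so these can only contribute harmonic $L^2$-forms, which exist only in degree $8$ \cite{Bor}. Hence the square integrable $k$-forms decompose into the principal series $\pi_{\sigma,\nu}$, where $\nu\in\R$ and $\sigma$ runs over the $M$-types of $\Lambda^k\p$. On $\pi_{\sigma,\nu}$, the Laplacian acts by
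\begin{equation}\label{eigenvalue}
\nu^2+121-c_\sigma ,
\end{equation}
where $c_\sigma$ is the Casimir eigenvalue of $\sigma$, given in Appendix \ref{Mtypes}.

Suppose that $T$ acts on $\pi_{\sigma,\nu}$ by a rapidly decreasing scalar $m(\sigma,\nu)$. Its kernel is the integral of $m$ against the spherical functions of the bundle, with respect to Plancherel densities $p_\sigma$ of polynomial growth. These spherical functions are Eisenstein integrals, so their norm is at most $C\varphi_0$. With $r=d(o,go)$, we get
\begin{equation}\label{kernel}
|T|(g)\le C(1+r)e^{-11r}\sum_\sigma\int_\R|m(\sigma,\nu)|\,p_\sigma(\nu)\,d\nu .
\end{equation}

\begin{Prop}\label{parametrix}
Let $(k,c)$ be one of the pairs $(1,24)$, $(2,49)$, $(3,72)$, $(2,40)$. Let $c<\lambda<121$ and $\varepsilon>0$. There exist $t_0>0$ and an invariant operator $T$ on $k$-forms, with smooth kernel and finite propagation, such that:
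\begin{enumerate}
\item $T$ preserves closed forms and induces the identity on $H^k(G,V)$ for every $V$;
\item $|T|\le\varepsilon\int_0^{t_0}e^{\lambda t}h_t\,dt$;
\item for the first three pairs, $\Id-T=S\Delta$ with $S$ invariant and of finite propagation.
\end{enumerate}
\end{Prop}

\begin{proof}
We first choose an element $z$ of the center of $U(\g_\C)$ which acts by $1$ on the trivial representation, and by $0$ on $\pi_{\sigma,\nu}$ whenever $\sigma$ occurs in $\Lambda^k\p$ and $c_\sigma>c$. For the first three pairs there is no such $\sigma$, and we take $z=1$.

For the pair $(2,40)$ there is one such $\sigma$, with $c_\sigma=49$. As $\nu$ runs over $\C$, the infinitesimal characters of the $\pi_{\sigma,\nu}$ form a closed algebraic curve. Suppose that it contains the infinitesimal character of the trivial representation. Then \eqref{eigenvalue} vanishes, so $(i\nu)^2=72$. On the other hand, $2\beta$ is a root of $\g_\C$, and $i\nu$ is the value of an integral weight on its coroot. This is impossible because $72$ is not a square. The Harish-Chandra isomorphism now provides $z$.

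Set $a=\sqrt{121-c}$ and
\[
f_R(\xi)=\chi(\xi)\,\frac{\cos\big(R\sqrt{\xi^2-a^2}\big)}{\cosh(aR)},\qquad T=z\,f_R(\sqrt\Delta).
\]
The function $f_R$ is even, entire of exponential type $R+1$, rapidly decreasing on $\R$, and $f_R(0)=1$. The element $z$ commutes with $d$. It acts on $H^k(G,V)$ by its value on the trivial representation, by the proof of Wigner's lemma \cite[I.4.1]{BW}. So (1) and (3) follow from \eqref{homotopy}.

If $c_\sigma\le c$, then \eqref{eigenvalue} is at least $a^2$. Since $|f_R|\le2e^{-aR}|\chi|$ on $[a,+\infty[$, the estimate \eqref{kernel} gives
\[
|T|(g)\le Ce^{-aR}(1+r)e^{-11r}\,\1_{\{r\le R+1\}} .
\]
Let $s=\sqrt{121-\lambda}<a$. Away from $o$, the Green function $G_\lambda=\int_0^\infty e^{\lambda t}h_t\,dt$ is a positive radial eigenfunction with eigenvalue $\lambda$. The exponents of the radial equation at infinity are $-11\pm s$, so $G_\lambda\ge C^{-1}e^{-(11+s)r}$. Therefore
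\[
|T|\le C(1+R)e^{-(a-s)R}\,G_\lambda .
\]
Fix $R$ so large that $|T|<\varepsilon G_\lambda$. The sets where $\varepsilon\int_0^{t_0}e^{\lambda t}h_t\,dt>|T|$ are open and increase with $t_0$. They cover the compact support of $|T|$, and (2) follows.
\end{proof}

The next lemma allows us to go back and forth between $G$ and its lattices.

\begin{Lemma}\label{transfer}
Fix $k\ge1$ and $1\le p<\infty$. Say that a group has property $(\ast)$ if $H^k$ vanishes in all its $L^p$-representations.
\begin{enumerate}
\item If some torsion-free cocompact lattice has $(\ast)$, then so does $G$.
\item If $G$ has $(\ast)$, then so does every cocompact lattice. If moreover $p<11/k$, then so does every lattice.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\Gamma$ be the lattice. A closed $G$-equivariant form has a $\Gamma$-equivariant primitive. The average of its translates over $G/\Gamma$ is a $G$-equivariant primitive.

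(2) Restriction to a subgroup of finite index is injective in cohomology, so we may assume that the lattice $\Gamma$ is torsion-free. Represent a class of $H^k(\Gamma,V)$ by a smooth closed equivariant form $\alpha$.

We can arrange that $\|\alpha\|_V$ is $p$-integrable on $\Gamma\backslash X$. This is clear in the cocompact case. Otherwise, write each cusp as $Y\times[0,+\infty[$, with metric $g_t+dt^2$. Then $g_t\ge e^{-4t}g_0$, and the volume element is proportional to $e^{-22t}$. Pull $\alpha$ back by a smooth map, homotopic to the identity, which has the form $(y,t)\mapsto(y,1)$ for large $t$. The new form has norm $O(e^{2kt})$. It is $p$-integrable because $2kp<22$.

By \eqref{homotopy}, the form $\chi(\sqrt\Delta)\alpha$ represents the same class. All its derivatives are $p$-integrable, so it is a closed element of $C^k(I)$, where $I$ is the representation $L^p$-induced from $V$. As $I$ is an $L^p$-representation of $G$, this form has a primitive in $C^{k-1}(I)$. Such a primitive is a smooth $\Gamma$-equivariant $V$-valued form.
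\end{proof}

\section{Vanishing for $1\le p\le2$}\label{small p}

This section contains the proof of Theorem \ref{Thm1}. We fix $k\in\{2,3\}$ and a torsion-free cocompact lattice $\Gamma$. We also fix a smooth triangulation of $\Gamma\backslash X$ and lift it to $X$. The cohomology of $\Gamma$ is computed by the equivariant simplicial cochains, with coboundary $\delta$. The norm $\|c\|$ of such a cochain is the maximum of $\|c(\sigma)\|_V$ over the simplices $\sigma$, of which there are finitely many orbits. The barycenter of a simplex $\tau$ is denoted by $x_\tau$.

\subsection{Two preliminary lemmas}

The first lemma makes vanishing quantitative. It is the ultraproduct argument of \cite{BS1}.

\begin{Lemma}\label{uniform}
Suppose that $H^k(\Gamma,V)=0$ for every $L^r$-representation $V$. Then there is a constant $C$ such that every $k$-cochain $a$ with values in an $L^r$-representation can be written as
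\[
a=\delta b+e,\qquad\|b\|\le C\|a\|,\qquad\|e\|\le C\|\delta a\| .
\]
\end{Lemma}

\begin{proof}
We claim that there is an integer $n$ with the following property: if $\|a\|=1$ and $\|\delta a\|\le1/n$, then $\|a-\delta b\|\le\frac12$ for some $b$ with $\|b\|\le n$. Otherwise, take a counterexample $(V_n,a_n)$ for each $n$. An ultraproduct of the $V_n$ is an $L^r$-representation \cite[Lemma 2.4]{BBBS}, in which $(a_n)$ is a cocycle. So $(a_n)=\delta(b_n)$ for a bounded sequence $(b_n)$, a contradiction.

Now start from any $a$, and apply the claim repeatedly as long as the remainder has norm greater than $n\|\delta a\|$. Each step halves the norm of the remainder and leaves its coboundary unchanged. Summing the primitives proves the lemma.
\end{proof}

In particular $\delta a=\delta e$, so the image of $\delta$ is closed and $H^{k+1}(\Gamma,V)$ is Hausdorff. The proof only uses a finite classifying complex, so it applies to every torsion-free lattice. By restriction to a subgroup of finite index, the Hausdorff statements in Theorems \ref{Thm1} and \ref{Thm2} thus follow from the vanishing statements.

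\begin{Lemma}\label{average}
Let $\pi_2^+$ be a positive unitary representation of $\Gamma$ on $L^2(\Omega)$, let $0\le u\in L^2(\Omega)$, and let $R\ge1$. There is a function $v\ge0$ such that
\[
e^{-22R}\sum_{d(o,\gamma o)\le R}\pi_2^+(\gamma)u\le C(Pu+v),\qquad\|v\|_2\le Ce^{-6R}\|u\|_2 .
\]
\end{Lemma}

\begin{proof}
Let $\mathcal F\subset X$ be a bounded fundamental domain containing $o$. Set $\tilde u(x)=\pi_2^+(\gamma)u$ for $x\in\gamma\mathcal F$. This is a $K$-fixed vector of the induced unitary representation of $G$. Its projection onto the invariant vectors is the constant function $Pu$.

Let $R'=R+2\operatorname{diam}\mathcal F$. For $x\in\mathcal F$, the ball $B(x,R')$ contains every $\gamma\mathcal F$ with $d(o,\gamma o)\le R$. So the left-hand side of the first inequality is at most $C(A_{R'}\tilde u)(x)$. Take for $v$ the average of $|(A_{R'}\tilde u)(x)-Pu|$ over $x\in\mathcal F$, and apply \eqref{decay}.
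\end{proof}

\subsection{Random cones in the boundary}

Let $\xi_\infty\in\partial X$ be the point fixed by $N$, and let $\xi_0\ne\xi_\infty$. The map $n\mapsto n\xi_0$ is a diffeomorphism from $N$ onto $\partial X\setminus\{\xi_\infty\}$. Choose a smooth horizontal path $\ell:[0,1]\to\partial X$ from $\xi_0$ to $\xi_\infty$, for instance an arc in the boundary of a totally geodesic plane of curvature $-1$. For $g\in G$ and $\eta\ne g\xi_\infty$, write $\eta=gn\xi_0$ and set
\[
\kappa_g(\eta,s)=gn\,\ell(s).
\]
This map is smooth. For fixed $\eta$, it is a horizontal path from $\eta$ to $g\xi_\infty$. Moreover $\kappa_{hg}(h\eta,s)=h\kappa_g(\eta,s)$ for all $h\in G$.

Let $\theta=(\theta_\tau)$ be a family of elements of $G$, indexed by the simplices of dimension at most $k$. We define a map $F_\theta$ from the $k$-skeleton to $\partial X$ by induction on the dimension. If $\tau$ is a vertex, set $F_\theta(\tau)=\theta_\tau\xi_\infty$. Otherwise, use the affine cone coordinates $(y,s)\in\partial\tau\times[0,1]$ on $\tau$, with $x_\tau$ at $s=1$, and set
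\[
F_\theta(y,s)=\kappa_{\theta_\tau}\big(F_\theta(y),s\big).
\]
This makes sense if $\theta_\tau\xi_\infty\notin F_\theta(\partial\tau)$. In that case, if $F_\theta$ is Lipschitz on $\partial\tau$, then it is Lipschitz on $\tau$, because its derivative in $y$ is $O(1-s)$. A Lipschitz image of $\partial\tau$ has measure zero in $\partial X$. By induction, $F_\theta$ is defined and Lipschitz on a given simplex for Haar-almost every choice of the parameters of its faces.

For a $k$-simplex $\sigma$, let $L_\sigma(\theta)$ be the Lipschitz constant of $F_\theta|_\sigma$ for the round metric seen from $x_\sigma$. We set $L_\sigma(\theta)=+\infty$ if $F_\theta|_\sigma$ is not defined. For $R\ge1$, let
\[
f_\theta(x)=r_R\big(x,F_\theta(x)\big).
\]
Finally, we make the $\theta_\tau$ independent random variables, each uniformly distributed in $\{g:d(go,x_\tau)\le1\}$. Expectation is denoted by $\mathbb E$.

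\begin{Lemma}\label{cones}
For every $L$ there is a constant $D$ with the following property. For every $R\ge1$ and every $k$-simplex $\sigma$, there are at most $De^{5R}$ random points $y_i(\theta)$ of the sphere $S(x_\sigma,R)$ such that:
\begin{enumerate}
\item the law of each $y_i$ is at most $D$ times the uniform probability on this sphere;
\item if $L_\sigma(\theta)\le L$, then for every smooth $k$-form $\alpha$ on $X$,
\[
\Big|\int_\sigma f_\theta^*\alpha\Big|\le D\sum_i\ \sup_{B(y_i(\theta),D)}|\alpha| .
\]
\end{enumerate}
These points depend only on the $\theta_\tau$ with $\tau\subset\sigma$, and their construction is $\Gamma$-equivariant.
\end{Lemma}

\begin{proof}
Cut $\partial\sigma\times[0,1]$ into boxes $E\times I$, where $E$ is a convex piece of a face of $\sigma$ of diameter at most $e^{-2R}$, and $I$ is an interval of length at most $e^{-R}$. This can be done equivariantly, independently of $\theta$, and with at most $Ce^{(2k-1)R}\le Ce^{5R}$ boxes. Pick a point $z_i$ in each box and set
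\[
y_i(\theta)=r_R\big(x_\sigma,F_\theta(z_i)\big).
\]

(1) Let $U=\{g:d(go,x_\sigma)\le1+\operatorname{diam}\sigma\}$. The law of $(\theta_\tau)_{\tau\subset\sigma}$ is at most $C$ times the product of the uniform probabilities on $U$. This product is invariant under simultaneous left translation by any $h$ fixing $x_\sigma$. For such an $h$ we have $F_{h\theta}=h\circ F_\theta$ on $\sigma$, hence $y_i(h\theta)=hy_i(\theta)$. The stabilizer of $x_\sigma$ is transitive on $S(x_\sigma,R)$, so $y_i$ is uniformly distributed under the product measure.

(2) Suppose that $L_\sigma(\theta)\le L$. The paths $s\mapsto F_\theta(y,s)$ are horizontal. The properties of $r_R$ recalled in section \ref{notations} give, almost everywhere,
\[
|\partial_yf_\theta|\le Ce^{2R},\qquad|\partial_sf_\theta|\le Ce^{R},
\]
with $C$ depending on $L$. So the image of each box has bounded diameter and bounded $k$-volume, counted with multiplicity. It contains $f_\theta(z_i)$, which is within distance $\operatorname{diam}\sigma$ of $y_i(\theta)$. Summing over the boxes gives (2).
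\end{proof}

\subsection{Choice of the cones}

Let $1\le p<2$ and $q=p/2$. Let $(\pi,L^p(\Omega))$ be an $L^p$-representation of $\Gamma$, and let $\Sigma$ be a set of representatives for the orbits of $k$-simplices.

\begin{Prop}\label{push}
Let $c$ be a $k$-cocycle and $R\ge1$. Set $u=\sum_{\sigma\in\Sigma}|c(\sigma)|^q\in L^2(\Omega)$. There are a cochain $b$ and a function $v\ge0$ with
\[
\|b\|\le C_R\|c\|,\qquad\|v\|_2\le Ce^{-6R}\|u\|_2,
\]
such that the cocycle $c'=c-\delta b$ satisfies
\begin{equation}\label{pointwise}
|c'(\sigma)|^q\le Ce^{5R}(Pu+v)\qquad\text{for all }\sigma\in\Sigma .
\end{equation}
\end{Prop}

\begin{proof}
\underline{The cost of a family of cones}: After removing a null set, we may assume that $\Gamma$ acts on $\Omega$ and that, for every $\omega$, the scalar cochain $c_\omega:\sigma\mapsto c(\sigma)(\omega)$ is a cocycle on $X$. By \eqref{lamperti}, we may also assume that $c_{\gamma\omega}(\gamma\sigma)=J(\gamma,\omega)c_\omega(\sigma)$.

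Let $\alpha_\omega$ be the Whitney form of $c_\omega$, built from a smooth equivariant partition of unity subordinate to the open stars \cite[Chapter IV]{Whi}. It is smooth and closed, and $\int_\sigma\alpha_\omega=c_\omega(\sigma)$. Its norm at a point is at most $C\sum|c_\omega(\sigma')|$, where $\sigma'$ runs over the $k$-simplices within a fixed distance of that point.

Let $n$ be the maximal number of $k$-simplices containing a given simplex, and set $C_0=(4n)^{15}$. Since $L_\sigma$ is almost surely finite, we can fix $L$, independent of $R$, such that the event $L_\sigma>L$ has probability less than $1/C_0$ for all $\sigma$. With the notation of Lemma \ref{cones}, define the two costs
\[
Q_\sigma^1(\theta,\omega)=\1_{\{L_\sigma(\theta)>L\}},\qquad
Q_\sigma^2(\theta,\omega)=\sum_i\ \sup_{B(y_i(\theta),D)}|\alpha_\omega|^q ,
\]
where $Q_\sigma^2=0$ if $F_\theta|_\sigma$ is not defined. A ball of fixed radius covers a proportion $O(e^{-22R})$ of $S(x_\sigma,R)$. As $q\le1$, Lemma \ref{cones}(1) gives
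\begin{equation}\label{cost}
\mathbb E\,Q^2_\sigma(\cdot,\omega)\le Ce^{5R}e^{-22R}\sum_{d(x_\sigma,x_{\sigma'})\le R+C}|c_\omega(\sigma')|^q .
\end{equation}

\underline{A measurable choice}: We construct measurable maps $\omega\mapsto\theta_\tau(\omega)$, with $\theta_{\gamma\tau}(\gamma\omega)=\gamma\theta_\tau(\omega)$, such that almost everywhere
\begin{equation}\label{selection}
Q_\sigma^j(\theta(\omega),\omega)\le C_0\,\mathbb E\,Q^j_\sigma(\cdot,\omega)\qquad\text{for all $\sigma$ and $j=1,2$.}
\end{equation}
We use the method of conditional expectations and treat the finitely many orbits of simplices one after the other. At each stage, the \emph{current value} of a cost is its integral over the parameters not yet chosen.

Let $\tau$ represent the next orbit. At most $2n$ costs involve $\theta_\tau$. By Markov's inequality, with probability at least $\frac12$, fixing $\theta_\tau$ multiplies none of their current values by more than $4n$. Von Neumann's selection theorem provides such a $\theta_\tau(\omega)$, measurable in $\omega$. Extend this choice to the orbit of $\tau$ by equivariance, which is possible because $\Gamma$ acts freely on the simplices.

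Distinct faces of a simplex lie in distinct orbits, so each cost involves at most one of the new parameters. The costs are equivariant up to the factors $|J(\gamma,\omega)|^q$, which do not depend on $\theta$. Hence the bound $4n$ also holds at every translate of $\tau$. A $k$-simplex has at most $15$ faces, itself included, and \eqref{selection} follows.

\underline{The new cocycle}: For $j=1$, the right-hand side of \eqref{selection} is less than $1$. So $L_\sigma(\theta(\omega))\le L$ for all $\sigma$. Set
\[
c'(\sigma)(\omega)=\int_\sigma f_{\theta(\omega)}^*\alpha_\omega .
\]
Apply Stokes' formula to the Lipschitz homotopy $(t,x)\mapsto r_t(x,F_{\theta(\omega)}(x))$, for $0\le t\le R$. It gives $c-c'=\delta b$, where $b(\tau)(\omega)$ is, up to sign, the integral of the pull-back of $\alpha_\omega$ over $[0,R]\times\tau$. The cochains $c'$ and $b$ are measurable and equivariant. The image of $[0,R]\times\tau$ has volume at most $C_R$ and lies within distance $R$ of $\tau$. Hence $\|b\|\le C_R\|c\|$.

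Since $q\le1$, Lemma \ref{cones}(2) gives $|c'(\sigma)(\omega)|^q\le CQ^2_\sigma(\theta(\omega),\omega)$. Combining \eqref{selection}, \eqref{cost} and \eqref{mazur}, we get for $\sigma\in\Sigma$
\[
|c'(\sigma)|^q\le Ce^{5R}e^{-22R}\sum_{d(o,\gamma o)\le R+C}\pi_2^+(\gamma)u .
\]
Lemma \ref{average} now yields \eqref{pointwise}.
\end{proof}

\subsection{Descent on the exponent}

If $Pu=0$, then \eqref{pointwise} shows that $c'$ is much smaller than $c$. In general, the term $Pu$ produces a bounded cochain on a space of finite invariant measure. We remove it by using the vanishing at a larger exponent.

\begin{Prop}\label{descent}
Let $1\le p<r\le2$ with $p>5r/6$. If $H^k(\Gamma,\cdot)$ vanishes in all $L^r$-representations, then it vanishes in all $L^p$-representations.
\end{Prop}

\begin{proof}
Let $c$ be a cocycle with values in $V=L^p(\Omega,\mu)$, with $\|c\|=1$. Apply Proposition \ref{push}, and set $\psi=(Pu)^{2/p}$ and $w=v^{2/p}$. The function $\psi$ is $\pi_p^+$-invariant, and
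\[
\|\psi\|_p\le C,\qquad\|w\|_p\le Ce^{-12R/p},\qquad|c'(\sigma)|\le\Lambda(\psi+w)\quad(\sigma\in\Sigma),
\]
where $\Lambda=Ce^{10R/p}$. Define
\[
a(\sigma)=c'(\sigma)\,\1_{\{|c'(\sigma)|\le2\Lambda\psi\}} .
\]
This cochain is equivariant because $\psi$ is invariant. For $\sigma\in\Sigma$, we have $w>\psi$ wherever $a(\sigma)\ne c'(\sigma)$. So $|c'(\sigma)-a(\sigma)|\le2\Lambda w$. Since $\delta c'=0$, we get
\begin{equation}\label{truncation}
\|c'-a\|+\|\delta a\|\le C\Lambda e^{-12R/p},\qquad|a|\le2\Lambda\psi,\qquad|\delta a|\le C\Lambda\psi .
\end{equation}

The measure $\psi^p\mu$ is $\Gamma$-invariant and has mass at most $C$. Let $W$ be the space of functions $f$ which vanish on $\{\psi=0\}$ and satisfy
\[
\|f\|_W^r=\int|f/\psi|^r\,\psi^p\,d\mu<+\infty .
\]
With the action $\pi$, it is an $L^r$-representation of $\Gamma$. H\"older's inequality gives $\|f\|_p\le C\|f\|_W$. By \eqref{truncation}, the cochain $a$ takes its values in $W$, with $\|a\|_W\le C\Lambda$ and
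\[
\|\delta a\|_W^r\le(C\Lambda)^{r-p}\|\delta a\|^p\le C\Lambda^re^{-12R}.
\]
Lemma \ref{uniform}, applied in $W$, gives $a=\delta b'+e$ with $\|b'\|\le C\Lambda$ and $\|e\|\le C\Lambda e^{-12R/r}$ in $V$. Therefore
\[
c=\delta(b+b')+c_1,\qquad c_1=(c'-a)+e,\qquad\|c_1\|\le Ce^{(10/p-12/r)R}.
\]
The exponent is negative because $p>5r/6$. Fix $R$, independent of $c$, such that $\|c_1\|\le\frac12$. We have $\|b+b'\|\le C_R$, and $c_1$ is again a cocycle. Repeating the construction gives a convergent series of primitives, whose sum is a primitive of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
For the lattice $\Gamma$ fixed in this section, the vanishing holds at the exponent $2$ by \eqref{T3}. Finitely many applications of Proposition \ref{descent} reach any $p\in[1,2]$. As $2<11/3$, Lemma \ref{transfer} extends the vanishing to $G$ and then to all its lattices. The Hausdorff property follows from Lemma \ref{uniform}.
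\end{proof}

\section{Vanishing for $p>2$}\label{large p}

We now prove Theorem \ref{Thm2}. By Lemmas \ref{transfer} and \ref{uniform}, it is enough to treat an $L^p$-representation $(\pi,V)$ of $G$, with $V=L^p(\Omega,\mu)$. For $r\ge2$, set
\[
\lambda_r=\frac{384(r-1)}{r^2}.
\]
This is a decreasing function of $r$. The exponents $p_2$ and $p_3$ are those for which $\lambda_{p_2}=40$ and $\lambda_{p_3}=72$.

\subsection{The heat semigroup}

The following lemma is a form of the Stroock--Varopoulos inequality; see \cite{Var}.

\begin{Lemma}\label{heat}
Let $r\ge2$, and let $f\ge0$ be a $K$-fixed vector of $\pi_r^+$. Then for all $t>0$,
\[
\|\pi_r^+(h_t)f\|_r\le e^{-\lambda_rt}\|f\|_r+\|P(f^{r/2})\|_2^{2/r}.
\]
\end{Lemma}

\begin{proof}
The vector $f_t=\pi_r^+(h_t)f$ is smooth, nonnegative and $K$-fixed, and $\partial_tf_t=\sum_iX_i^2f_t$. Since $r\ge2$, the function $\|\cdot\|_r^r$ is of class $C^2$ on real $L^r$. It is constant along the curve $s\mapsto\pi_r^+(\exp sX_i)f_t$. Differentiating twice gives
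\[
\int f_t^{r-1}X_i^2f_t\,d\mu=-(r-1)\int f_t^{r-2}(X_if_t)^2\,d\mu .
\]
By \eqref{mazur}, the function $f_t^{r/2}$ is a $K$-fixed $C^1$-vector of $\pi_2^+$, with derivatives $\frac r2f_t^{r/2-1}X_if_t$. Set $y(t)=\|f_t\|_r^r$. Using \eqref{gap}, we obtain
\[
y'(t)=-\frac{4(r-1)}r\sum_i\|X_i(f_t^{r/2})\|_2^2\le-r\lambda_r\Big(y(t)-\|P(f_t^{r/2})\|_2^2\Big).
\]
Jensen's inequality gives $f_t^{r/2}\le\pi_2^+(h_t)(f^{r/2})$. As $P$ is positive, $P(f_t^{r/2})\le P(f^{r/2})$. Integrating the differential inequality, we get
\[
y(t)\le e^{-r\lambda_rt}\|f\|_r^r+\|P(f^{r/2})\|_2^2,
\]
and the lemma follows.
\end{proof}

Let $(j,c)$ be one of the pairs of Proposition \ref{parametrix}, with $c<\lambda_p$. Choose $\lambda$ between $c$ and $\lambda_p$, and take $\varepsilon=(\lambda_p-\lambda)/2$. Let $T$ be the operator on $j$-forms given by that proposition. For $2\le r\le p$ and every $K$-fixed $f\ge0$, Lemma \ref{heat} yields
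\begin{equation}\label{contraction}
\|\pi_r^+(|T|)f\|_r\le\tfrac12\|f\|_r+C\|P(f^{r/2})\|_2^{2/r}.
\end{equation}

The invariant vectors of $\pi_2^+$ form a closed separable sublattice of $L^2(\Omega)$, so one of them has maximal support. This support and its complement split $V$ into two invariant summands, which we study separately.

\subsection{Case without finite invariant measure}

Suppose that $P=0$. Take the operator $T$ attached to the pair $(2,40)$ if $k=2$, and to $(3,72)$ if $k=3$. This is allowed because $p<p_k$. By \eqref{domination} and \eqref{contraction}, the norm of $T$ on $(\Lambda^k\p^*\otimes V)^K$ is at most $\frac12$.

Let $a\in C^k(V)$ be closed. Since $T$ is smoothing, the series $a'=\sum_{n\ge0}T^na$ converges in $C^k(V)$. Its sum is closed and $a=a'-Ta'$. As $T$ induces the identity in cohomology, $a$ is exact.

\subsection{Case of a finite invariant measure}

Suppose now that some invariant vector of $\pi_2^+$ has full support. After a change of density, $\mu$ is an invariant probability measure. Then $\pi$ extends to a unitary representation on $\Hi=L^2(\Omega)\supset V$. The representations $\pi_r^+$ are restrictions of a single one, denoted by $\pi^+$, and $P$ is the conditional expectation with respect to the invariant sets. Let $a\in C^k(V)$ be closed. We show that its minimal primitive in $\Hi$ lies in $V$.

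\underline{The minimal primitive}: The Laplacian is essentially self-adjoint on $C^*(\Hi)$, and the norms $\|(1+\Delta)^n\cdot\|_2$ define the Fr\'echet topology of this complex. By \eqref{T3} and the open mapping theorem, there are $n$ and $C_\pi$ such that every closed $a_0\in C^k(\Hi)$ has a primitive of norm at most $C_\pi\|(1+\Delta)^na_0\|_2$.

Take such a primitive of $a$, and let $b$ be its projection onto the orthogonal complement of the closed cochains. Then $db=a$ and $d^*b=0$ in the weak sense. Hence $\Delta b=d^*a$, and $b\in C^{k-1}(\Hi)$. The map $a\mapsto b$ is linear and commutes with multiplication by the indicator function of an invariant set $E$. Therefore
\[
\int_E|b|^2\,d\mu\le C_\pi^2\int_E|(1+\Delta)^na|^2\,d\mu
\]
for every such $E$. Set $u=|b|$ and $m=(P(u^2))^{1/2}$. We have shown that
\[
m^2\le C_\pi^2\,P\big(|(1+\Delta)^na|^2\big).
\]
Since $a\in C^k(V)$, the invariant function $m$ belongs to $L^p$.

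\underline{Its integrability}: Take the operator $T$ on $(k-1)$-forms attached to the pair $(1,24)$ if $k=2$, and to $(2,49)$ if $k=3$. Set $B=\pi^+(|T|)$. Proposition \ref{parametrix}(3) and \eqref{domination} give
\begin{equation}\label{regularity}
b=Tb+Sd^*a,\qquad u\le Bu+|Sd^*a| ,
\end{equation}
where $Sd^*a\in C^{k-1}(V)$.

For $t>1$, consider the $K$-invariant set $Z=\{u>tm\}$. Chebyshev's inequality gives $P\1_Z\le t^{-2}$. If $f\ge0$ is supported in $Z$, the conditional Cauchy--Schwarz inequality then yields
\[
\|P(f^{r/2})\|_2^{2/r}\le t^{-2/r}\|f\|_r .
\]
By \eqref{contraction}, we can fix $t$ so large that the positive operator $B_Z=\1_ZB\1_Z$ has norm at most $\frac34$ on the $K$-fixed vectors of both $L^2$ and $L^p$. Since $u\le tm$ outside $Z$, we deduce from \eqref{regularity} that
\[
\1_Zu\le B_Z(\1_Zu)+f_0,\qquad f_0=tBm+|Sd^*a|\in L^p .
\]
Iterate this inequality. The term $B_Z^j(\1_Zu)$ tends to $0$ in $L^2$, so
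\[
\1_Zu\le\sum_{j\ge0}B_Z^jf_0\in L^p .
\]
Thus $u\in L^p$. As $T$ is smoothing, the first identity in \eqref{regularity} shows that $b\in C^{k-1}(V)$. So $a$ is exact, and Theorem \ref{Thm2} is proved.

\begin{Rem}
Let $V=L^p(G/AN)$, with the isometric action given by the Radon--Nikodym derivative. By Shapiro's lemma and the Hochschild--Serre spectral sequence, $H^k(G,V)\ne0$ when $-(22/p)\beta$ is a weight of $A$ in $H^k(\mathfrak n)$; compare \cite[Chapter III]{BW}. By Kostant's computation of $H^*(\mathfrak n)$, this weight is $-2\beta$ for $k=2$ and $-4\beta$ for $k=3$. So the vanishing fails at $p=11$ and at $p=11/2$ respectively. Our method leaves open the intervals $[p_2,11[$ in degree two and $[4,11/2[$ in degree three.
\end{Rem}

\appendix

\section{The $M$-types of the differential forms}\label{Mtypes}

We use the standard coordinates $\epsilon_1,\dots,\epsilon_4$ for the root system $F_4$, chosen so that $2\beta=\epsilon_1$. Since $|\beta|=1$, our inner product is $4$ times the standard one. In the coordinates $\epsilon_2,\epsilon_3,\epsilon_4$, the sum of the positive roots of $M=\Spin(7)$ is $(5,3,1)$. The representation $\sigma$ of highest weight $(b_1,b_2,b_3)$ therefore has Casimir eigenvalue
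\[
c_\sigma=4\big(b_1(b_1+5)+b_2(b_2+3)+b_3(b_3+1)\big).
\]
We name the representations we need by their dimensions.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$\sigma$ & highest weight & $c_\sigma$ & $\sigma$ & highest weight & $c_\sigma$\\
\hline
$\mathbf 8$ & $(\frac12,\frac12,\frac12)$ & $21$ & $\mathbf{48}$ & $(\frac32,\frac12,\frac12)$ & $49$\\
$\mathbf 7$ & $(1,0,0)$ & $24$ & $\mathbf{27}$ & $(2,0,0)$ & $56$\\
$\mathbf{21}$ & $(1,1,0)$ & $40$ & $\mathbf{112}$ & $(\frac32,\frac32,\frac12)$ & $69$\\
$\mathbf{35}$ & $(1,1,1)$ & $48$ & $\mathbf{105}$ & $(2,1,0)$ & $72$\\
\hline
\end{tabular}
\end{center}

As a representation of $M$, we have $\p=\mathbf1\oplus\mathbf7\oplus\mathbf8$. The nontrivial constituents of $\Lambda^2\p$ are $\mathbf7$, $\mathbf8$ and those of
\[
\Lambda^2\mathbf7=\mathbf{21},\qquad\mathbf7\otimes\mathbf8=\mathbf8\oplus\mathbf{48},\qquad\Lambda^2\mathbf8=\mathbf7\oplus\mathbf{21}.
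\]
The additional constituents of $\Lambda^3\p$ come from
\begin{align*}
\Lambda^3\mathbf7&=\mathbf{35}, & \Lambda^2\mathbf7\otimes\mathbf8&=\mathbf8\oplus\mathbf{48}\oplus\mathbf{112},\\
\Lambda^3\mathbf8&=\mathbf8\oplus\mathbf{48}, & \mathbf7\otimes\Lambda^2\mathbf8&=\mathbf1\oplus\mathbf7\oplus\mathbf{21}\oplus\mathbf{27}\oplus\mathbf{35}\oplus\mathbf{105}.
\end{align*}
Hence the largest value of $c_\sigma$ on $\Lambda^k\p$ is $24$, $49$ and $72$ for $k=1$, $2$ and $3$ respectively. In degree two, $\mathbf{48}$ is the only constituent with $c_\sigma>40$.

\end{document}
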